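\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{\bf Exact centers and a convex depth for point process using systematic sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The center of a sample of temporal point processes is usually defined as a Karcher mean or median. Finding it means choosing both the number of events and their times, and the methods in use are greedy, local or annealing searches. In this paper, we show that for the standard spike train metrics the problem is equivalent to a convex one. The reason is that, among all point processes with a given intensity, systematic sampling has the smallest expected loss against every fixed pattern. This gives exact polynomial-time algorithms for the Victor--Purpura median and the generalized Victor--Purpura mean, and an approximation scheme for the van Rossum mean. We characterize the smoothing kernels for which the convexity holds. We then obtain a depth without tuning parameters that is invariant under time warping, decreases along geodesics from a computable center, and determines the law of the process. We also prove that the sample size needed to estimate the Victor--Purpura median within a given relative risk does not depend on the number of events, the recording length or the distribution. Finally, we show that for every stationary process an equally spaced pattern is a Victor--Purpura center up to a boundary term.
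\end{abstract}

\noindent{\it Keywords:} statistical depth, point process, Karcher mean, systematic sampling, multimodularity, spike trains

\section{Introduction}

A statistical depth orders observations from a center outward. The usual requirements are invariance, maximality at the center, monotone decrease from the center and vanishing at infinity (Zuo and Serfling, 2000). In a vector space these often come from convexity, which also makes the center computable. Realizations of a point process do not form a vector space. They have different numbers of events, and the average of two of them is in general not a point pattern.

The first depths for point process treated the number of events and their times in two separate factors (Liu and Wu, 2017; Qi et al., 2021). Xu, Wang and Wu (2021) unified the two by kernel smoothing and ranked observations by their distance to the Karcher mean. They searched for this mean by reversible-jump annealing followed by gradient descent in several dimensions, and proved its consistency when the number of events is bounded.

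The same center problem has a longer history in spike train analysis. The median for the metric of Victor and Purpura (1997) is the ``prototype'' of Schoenberg and Tranbarger (2008) and Diez et al.\ (2012). The mean for its quadratic version (Dubbs et al., 2010) is the ``mean spike train'' of Wesolowski et al.\ (2015). M\"uller et al.\ (2020) wrote both as multidimensional assignment problems and computed local minima. Julienne and Houghton (2013) approximated the mean for the metric of van Rossum (2001) greedily. To our knowledge, no polynomial-time method was known to reach the global optimum in any of these problems. Close relatives are NP-hard, including sparse Wasserstein barycenters in the plane (Borgwardt and Patterson, 2021) and means under dynamic time warping (Bulteau et al., 2020).

We show that on the time axis the difficulty disappears. We optimize over intensity measures, and then place an event each time the cumulative intensity passes an integer. The first step is convex and the second loses nothing. A single measure therefore decides both the number of events and their times. This yields the algorithms, the monotonicity of a new depth, and the form of the center for stationary processes. A separate argument gives a risk bound for the empirical Victor--Purpura median that holds uniformly over all point processes.

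Several tools come from other areas. The rounding is the systematic sampling of Madow (1949). The convexity notion is a continuous-time form of the multimodularity of Hajek (1985); see also Murota (2003). For smoothing metrics we use the identity behind closest-point algorithms for lattices with an obtuse superbasis (McKilliam et al., 2014). Solving a barycenter program by the ellipsoid method follows Altschuler and Boix-Adser\`a (2021), whose barycenters may have fractional masses. Hu et al.\ (2019) wrote flat-norm medians, which include the Victor--Purpura case, as integer programs and reported that linear programming solves them in practice. Our key step is a proof that on the line the relaxation is exact for every convex shift cost.

Section \ref{sec:methods} presents the convex representation, the algorithms and the depth. Section \ref{sec:asy} contains the asymptotic theory. Section \ref{sec:app} applies the results to stationary processes, and Section \ref{sec:sum} summarizes and lists what remains open. All proofs are in the appendices.

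\section{Methods}\label{sec:methods}

\subsection{Convex Representation via Systematic Sampling}

Let $\Omega_k=\{0\le x_1\le\dots\le x_k\le T\}$, and let $\Omega$ be the disjoint union of the $\Omega_k$, $k\ge0$. We call $x\in\Omega$ a pattern and identify it with $\sum_i\delta_{x_i}$. A finite measure $\mu$ on $[0,T]$ has total mass $|\mu|$ and cumulative function $H_\mu(t)=\mu((-\infty,t])$, $t\in\R$. The intensity measure of a random pattern $X$ is written $\E X$.

\subsubsection{Loss Functions}

We consider three ways to compare patterns $x$ and $y$.

\medskip\noindent{\bf Alignment loss.} Let $c:\R\to[0,\infty)$ be convex with $c(0)=0$. Put
\[
A_c(x,y)=\min_M\Big\{|x|+|y|-2|M|+\sum_{(t,s)\in M}c(t-s)\Big\},
\]
where $M$ runs over partial matchings of events $t$ of $x$ with events $s$ of $y$. For $q>0$, the cost $c(u)=q|u|$ gives the Victor--Purpura (VP) metric. The cost $c(u)=qu^2$ gives the square of the generalized Victor--Purpura (GVP) metric.

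\medskip\noindent{\bf Smoothing loss.} Let $\varphi(s)=K(\cdot-s)$, viewed in $\mathbb L^2[0,T]$ or in $\mathbb L^2(\R)$. Assume that $\varphi$ is continuous and nowhere zero on $[0,T]$. The loss is $\|f_x-f_y\|^2$, where $f_x=\sum_i\varphi(x_i)$.

\begin{definition}
Set $\varphi(\pm\infty)=0$. The kernel $K$ is \emph{obtuse} if
\[
\langle\varphi(s')-\varphi(s),\,\varphi(t')-\varphi(t)\rangle\le0
\quad\text{for all } s\le s'\le t\le t' \text{ in } [0,T]\cup\{\pm\infty\}.
\]
\end{definition}

This holds whenever $\langle\varphi(s),\varphi(t)\rangle$ is a non-negative, non-increasing, convex function of $|s-t|$. Examples in $\mathbb L^2(\R)$ are the box kernel and the one-sided exponential kernel of van Rossum. We normalize the latter so that $\langle\varphi(s),\varphi(t)\rangle=e^{-|s-t|/\tau}$.

\medskip\noindent{\bf Discrepancy.} With $I$ ranging over intervals and $\osc h=\sup_\R h-\inf_\R h$, put
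\[
\Delta(x,y)=\max_I|x(I)-y(I)|=\osc(H_x-H_y).
\]
This is Weyl's discrepancy metric, used for event sequences by Moser and Natschl\"ager (2014).

\medskip
Let $\ell$ be one of these losses and let $S$ be a random pattern with law $P$. We always assume $\E|S|<\infty$, and $\E|S|^2<\infty$ for the smoothing loss. The \emph{risk} is $F(x)=\E\,\ell(x,S)$, and a \emph{center} is a minimizer of $F$ over $\Omega$. For observations $S_1,\dots,S_N$, an \emph{empirical center} is a minimizer of $F_N(x)=N^{-1}\sum_i\ell(x,S_i)$.

\subsubsection{Hidden Convexity}

\begin{definition}
For a finite measure $\mu$ on $[0,T]$ and $\theta\in[0,1)$, the \emph{systematic sample} $\mu_\theta\in\Omega$ is the pattern with cumulative function $\lfloor H_\mu+\theta\rfloor$. For $F:\Omega\to[0,\infty)$ put
\[
\bar F(\mu)=\int_0^1F(\mu_\theta)\,d\theta .
\]
We call $F$ \emph{multimodular} if $\bar F(\E X)\le\E F(X)$ for every random pattern $X$ with $|X|$ bounded.
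\end{definition}

Since $\int_0^1\lfloor u+\theta\rfloor d\theta=u$, the pattern $\mu_\theta$ has intensity $\mu$ when $\theta$ is uniform. Multimodularity says that no other process with this intensity has a smaller expected risk. The next theorem is the basis of the paper (the proof is in Appendix A).

\begin{theorem}\label{thm:convex}
For every law $P$, the risk is multimodular under every alignment loss and under the discrepancy. Under a smoothing loss it is multimodular if and only if the kernel is obtuse.
\end{theorem}

Its consequences follow the pattern of discrete convex analysis (see Appendix B).

\begin{proposition}\label{prop:structure}
Let $F$ be one of the multimodular risks in Theorem \ref{thm:convex}.
\begin{enumerate}
\item A center exists. The function $\bar F$ is convex, equals $F$ on $\Omega$, and has the same minimum as $F$. If $\mu$ minimizes $\bar F$, then $\mu_\theta$ is a center for almost every $\theta$.
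\item The sequence $k\mapsto\min_{\Omega_k}F$ is convex.
\item If $\Delta(x,z)=m\ge1$, there is $x'\in\Omega$ with $\Delta(x,x')=1$, $\Delta(x',z)=m-1$ and
\[
F(x')\le\Big(1-\frac1m\Big)F(x)+\frac1mF(z).
\]
\end{enumerate}
\end{proposition}

By part 2, the search over the number of events has no false minimum. By part 3, a pattern is a center as soon as no pattern at discrepancy one improves on it.

\subsection{Estimation of the Center}

Let the observations have $n$ events in total, at rational times $t_e$, and let $q$ be rational. Running times are measured in the bit length of the input, so neither $N$ nor the number of events is held fixed.

\begin{theorem}\label{thm:alg}
\begin{enumerate}
\item For the VP metric, the squared GVP metric and the discrepancy, an exact minimizer of $F_N$ over all of $\Omega$ can be computed in polynomial time.
\item Let the kernel be obtuse with $\|\varphi(t)\|\equiv1$, and let its inner products be computable in polynomial time to any precision. Given a finite set $\mathcal T$ of rational times, $F_N$ can be minimized within $\varepsilon$ over the patterns supported by $\mathcal T$, in time polynomial in the input and $\log(1/\varepsilon)$.
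\item For the van Rossum kernel, $F_N$ can be minimized within $\varepsilon$ over all of $\Omega$, in time polynomial in the input, $T/\tau$ and $1/\varepsilon$.
\end{enumerate}
\end{theorem}

The proof is in Appendix C. For alignment losses the method is as follows.

\begin{quote}
{\bf Algorithm 1} (exact empirical center).

(1) \emph{Candidates.} For VP, let $\mathcal T$ be the set of observed times. For GVP, let $\mathcal T$ be the set of cluster means produced in Appendix C.

(2) \emph{Convex step.} Over $\mu_t,\gamma_{te}\ge0$, with $t\in\mathcal T$ and $e$ an observed event, solve
\begin{equation}\label{eq:lp}
\begin{gathered}
\max\ \sum_{t,e}\gamma_{te}\{2-c(t-t_e)\}-N\sum_t\mu_t\\
\text{subject to }\sum_{e\in S_i}\gamma_{te}\le\mu_t\ \ \forall t,i,\qquad\sum_t\gamma_{te}\le1\ \ \forall e.
\end{gathered}
\end{equation}

(3) \emph{Rounding.} Output the pattern with cumulative function $\lfloor H_\mu\rfloor$.
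\end{quote}

For any convex $c$ and any finite $\mathcal T$, steps (2) and (3) return the best pattern supported by $\mathcal T$.

The Gaussian kernel used by Xu et al.\ (2021) is not obtuse, because adjacent short increments of a smooth $\varphi$ are nearly parallel. This has a computational cost (see Appendix D).

\begin{proposition}\label{prop:hard}
Unless $\mathrm P=\mathrm{NP}$, the conclusion of Theorem \ref{thm:alg}(2) fails for every Gaussian kernel, even when $N=1$.
\end{proposition}

\noindent{\bf Remark 1:} The reduction uses prescribed candidate times that are very close together. It does not settle the complexity of the Gaussian center with unrestricted times.

\subsection{Discrepancy Depth on Point Process}

Xu et al.\ (2021) proposed two depths. Their $h$-depth is a kernel mean embedding, a construction that determines the law (Wynne and Nagy, 2021), but it need not decrease from a center. Their modified $h$-depth decreases from the center, but depends on the law only through that center. We now give a depth with both properties. It is of type B in the sense of Zuo and Serfling (2000), and is related to the $\mathbb L^\infty$ functional depth of Long and Huang (2015).

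\begin{definition}
The \emph{discrepancy depth} of $x\in\Omega$ is $D(x;P)=\{1+\E\Delta(x,S)\}^{-1}$.
\end{definition}

\begin{theorem}\label{thm:depth}
The discrepancy depth has the following properties.
\begin{description}
\item[P1] It is upper semi-continuous in $x$. It is continuous if no fixed time carries an event with positive probability.
\item[P2] It is unchanged when the same monotone bijection of time intervals is applied to $x$ and $S$.
\item[P3] It tends to $0$ as $|x|\to\infty$.
\item[P4] Its maximum is attained in $\Omega$. For a sample, a deepest pattern is computable in polynomial time.
\item[P5] Each region $\{D\ge\alpha\}$ is the intersection of $\Omega$ with a convex set of measures. For any deepest $z$ and any $x$, there is a path $z=x^0,\dots,x^m=x$ in $\Omega$, with $m=\Delta(x,z)$ and $\Delta(x^{j-1},x^j)=1$, along which $D$ does not increase.
\item[P6] It determines $P$ among laws with no event at the endpoint $T$. With $F=1/D-1$,
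\begin{equation}\label{eq:inv}
P\big(H_S\le H_x\text{ on }[0,T)\big)=\lim_{M\to\infty}\big\{F(x+\delta_0+M\delta_T)-F(x+M\delta_T)\big\}.
\end{equation}
\end{description}
\end{theorem}

The proof is in Appendix E. Properties P4 and P5 differ from those of Xu et al.\ (2021). The deepest pattern need not be unique, just as for the ordinary median. Also, we ask for monotonicity along geodesics. Their P5 asks that ranks follow the distance to the center, which prevents the regions from adapting to the shape of $P$.

\section{Asymptotic Theory}\label{sec:asy}

Let $S_1,\dots,S_N$ be independent with law $P$, and let $P_N$ be their empirical law. The sample depth converges uniformly, with no bound on the number of events (see Appendix E).

\begin{proposition}\label{prop:gc}
$\sup_{x\in\Omega}|D(x;P_N)-D(x;P)|\to0$ almost surely.
\end{proposition}

The center raises a harder question. An experiment may have far fewer trials than events per trial. The center then has more free parameters than there are observations, and an exact minimizer might overfit. For the VP median, the number of events plays no role (the proof is in Appendix F).

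\begin{theorem}\label{thm:risk}
There is an absolute constant $C$ with the following property. For every $q$, $T$, $P$ and $N\ge2$, every measurable empirical center $\hat x_N$ in the VP metric satisfies
\[
\E F(\hat x_N)\le\Big\{1+C\Big(\frac{\log N}{N}\Big)^{1/6}\Big\}\min_{x\in\Omega}F(x).
\]
\end{theorem}

The error is relative to the optimal risk, so the bound stays informative for highly reproducible patterns. Together, Theorems \ref{thm:alg} and \ref{thm:risk} give a $(1+\varepsilon)$-optimal population median, in expectation, from $O(\varepsilon^{-6}\log(1/\varepsilon))$ trials and one linear program.

\medskip\noindent{\bf Remark 2:} The coreset bound of Braverman et al.\ (2022) for Wasserstein barycenters grows linearly with the number of points per pattern. Carmel and Krauthgamer (2026) obtained dimension-free bounds for medians in metrics that embed isometrically in $\mathbb L^1$. The VP metric does not. On three close times the dual ball in Eqn.~\eqref{eq:dual} has a trapezoidal face, so it is not a zonoid.

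\section{Application Results}\label{sec:app}

For a homogeneous Poisson process, Wesolowski et al.\ (2015) and Xu et al.\ (2021) both regard an equally spaced pattern as the intuitive center. For alignment losses this intuition is right up to a boundary term. It is right for every stationary process, however strongly its events cluster (see Appendix G).

\begin{theorem}\label{thm:stat}
Let $S$ be the restriction to $[0,T]$ of a stationary point process on $\R$ with rate $\lambda<\infty$. Consider an alignment loss with $c(u)\ge2$ for $|u|\ge r$. If a center has $k\ge1$ events, then for some $\theta\in[0,1)$ the pattern $x_j=(j-\theta)T/k$, $j=1,\dots,k$, satisfies
\[
F(x)\le\min_\Omega F+4\lambda r .
\]
\end{theorem}

The term $4\lambda r$ does not depend on $T$. The excess risk per unit time is therefore $O(1/T)$.

\section{Summary and Future Work}\label{sec:sum}

We have shown that systematic sampling turns the search for a central point pattern into a convex problem, for all convex alignment costs, all obtuse kernels and the discrepancy. The VP median and the GVP mean are therefore exactly computable in polynomial time. The discrepancy depth is monotone along geodesics and determines the law. The VP median can be estimated from a number of trials that does not depend on the size of the patterns.

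Several questions remain. We do not know the complexity of the Gaussian center with unrestricted times. We do not expect the exponent $1/6$ in Theorem \ref{thm:risk} to be sharp, and we have no analogue of that theorem for the GVP mean. Our GVP algorithm uses the ellipsoid method. Column generation is the natural substitute in practice, but we have made no numerical study.

\appendix

\section{Proof of Theorem \ref{thm:convex}}

By Tonelli's theorem it suffices to treat $F=\ell(\cdot,y)$ for a fixed pattern $y$. Let $|X|$ be bounded and $\mu=\E X$.

\paragraph{Discrepancy.} Put $h=H_\mu-H_y$. Then $H_{\mu_\theta}-H_y=\lfloor h+\theta\rfloor$, so
\[
\Delta(\mu_\theta,y)\le\lfloor\sup h+\theta\rfloor-\lfloor\inf h+\theta\rfloor .
\]
Integration in $\theta$ and Jensen's inequality give
\begin{equation}\label{eq:osc}
\bar F(\mu)\le\osc(H_\mu-H_y)\le\E\Delta(X,y).
\end{equation}

\paragraph{Reduction to a grid.} Move every time up to the next point of a finite grid containing $T$. This operation commutes with taking intensities and with systematic sampling. As the mesh tends to $0$, its effect on the other two losses tends to $0$ uniformly over patterns of bounded size. For these losses we may therefore assume that $X$ is supported by a fixed set $t_1<\dots<t_m$.

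\paragraph{Alignment loss.} Let
\[
\bar A(\mu,y)=\min_\gamma\Big\{|\mu|+|y|-\sum_{t,s}\gamma(t,s)\{2-c(t-s)\}\Big\},
\]
where $\gamma\ge0$ has first marginal at most $\mu$ and second marginal at most $y$. Here $s$ runs over the distinct times of $y$. We prove
\begin{equation}\label{eq:round}
\int_0^1A_c(\mu_\theta,y)\,d\theta\le\bar A(\mu,y)\le\E A_c(X,y).
\end{equation}
The second inequality follows by averaging optimal matchings of $X$ with $y$. We prove the first for every finitely supported $\mu$. We may assume that $c$ is strictly convex, by adding $\eta u^2$ and letting $\eta\downarrow0$. An optimal $\gamma$ then has two properties.

(a) There are no $t<t'$ and $s<s'$ with $\gamma(t,s')>0$ and $\gamma(t',s)>0$. Indeed, $c(t-s)+c(t'-s')<c(t-s')+c(t'-s)$, so exchanging some mass would lower the cost.

(b) If $t<r<t'$ and both $t$ and $t'$ send mass to $s$, then $r$ sends all of its mass to $s$. By (a), $r$ sends nothing elsewhere. It has no unused mass either, because $c(r-s)<\max\{c(t-s),c(t'-s)\}$, so such mass could replace mass from $t$ or $t'$ at lower cost.

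Represent the atom of $\mu$ at $t$ by the interval $(H_\mu(t-),H_\mu(t)]$. Divide it into left-open pieces of the positive lengths $\gamma(t,s)$, in increasing order of $s$, and one unused piece whose position we now choose. By (a), only the first used piece can have a target that also receives mass from an earlier time. If it does, put the unused piece after it. Likewise, only the last used piece can have a target that also receives mass from a later time. If it does, put the unused piece before it. These two demands conflict only when they concern the same piece, and then the unused piece is empty by (b).

By this arrangement and (b), the pieces with target $s$ form a single interval $I_s$. These intervals are disjoint. The length of $I_s$ is at most the integer $y(\{s\})$, so $I_s$ contains at most $y(\{s\})$ points of $\Z-\theta$.

The events of $\mu_\theta$ at $t$ correspond to the points of $\Z-\theta$ in $(H_\mu(t-),H_\mu(t)]$. Match such an event to an event of $y$ at $s$ when its point lies in $I_s$. This is a valid partial matching. For uniform $\theta$, the expected number of pairs $(t,s)$ is $\gamma(t,s)$, and $\E|\mu_\theta|=|\mu|$. The expected cost is thus $\bar A(\mu,y)$, which proves \eqref{eq:round}.

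\paragraph{Smoothing loss.} The loss is $\|f_x\|^2$ plus an affine function of $x$. The expectation of the affine part depends only on the intensity. Put $t_0=-\infty$, $t_{m+1}=\infty$, and $v_j=\varphi(t_j)-\varphi(t_{j+1})$ for $0\le j\le m$. With $h_0=0$ and $h_j=H_x(t_j)$, we have $f_x=\sum_jh_jv_j$ and $\sum_jv_j=0$. Hence
\begin{equation}\label{eq:selling}
\|f_x\|^2=\sum_{i<j}w_{ij}(h_j-h_i)^2,\qquad w_{ij}=-\langle v_i,v_j\rangle .
\end{equation}
If the kernel is obtuse, then $w_{ij}\ge0$.

Let $\psi(u)=\max_{l\in\Z}\{(2l+1)u-l(l+1)\}$, the convex piecewise linear interpolation of $u^2$ at the integers. Let $I=(t_i,t_j]$. The count $\mu_\theta(I)$ equals $\lfloor\mu(I)\rfloor$ or $\lceil\mu(I)\rceil$ and has mean $\mu(I)$. Therefore
\[
\int_0^1\mu_\theta(I)^2d\theta=\psi(\mu(I))\le\E\psi(X(I))=\E X(I)^2 .
\]
Summing with the weights $w_{ij}$ proves multimodularity.

Conversely, suppose the risk is multimodular for some $P$. Then so is $x\mapsto\|f_x\|^2$, since the two differ by an affine function. Take $s\le s'\le t\le t'$ with $s'$ and $t$ finite; the other cases are trivial. Let $X$ be $\{s,t'\}$ or $\{s',t\}$ with probability $1/2$ each, omitting infinite times. The systematic sample of $\E X$ is $\{s,t\}$ or $\{s',t'\}$ with probability $1/2$ each. Thus
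\[
\langle\varphi(s),\varphi(t)\rangle+\langle\varphi(s'),\varphi(t')\rangle\le\langle\varphi(s),\varphi(t')\rangle+\langle\varphi(s'),\varphi(t)\rangle,
\]
which is obtuseness. \qed

\section{Proof of Proposition \ref{prop:structure}}

1. The alignment and smoothing losses are continuous on each compact set $\Omega_k$. The discrepancy is lower semi-continuous, because its maximum is attained on an interval of $\R$ whose endpoints are not events. By Fatou's lemma, $F$ is lower semi-continuous. Moreover, $F(x)\to\infty$ as $|x|\to\infty$. Indeed, $A_c$ and $\Delta$ are at least $|x|-|y|$. An obtuse kernel has $\langle\varphi(s),\varphi(t)\rangle\ge0$, so
\begin{equation}\label{eq:coercive}
\|f_x\|^2\ge|x|\min_t\|\varphi(t)\|^2 .
\end{equation}
Hence a center exists.

Convexity of $\bar F$ follows by taking $X$ to be a mixture of the systematic samples of two measures. The remaining claims hold because $x_\theta=x$ for $x\in\Omega$, and because $\bar F(\mu)$ is an average of values of $F$.

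2. Let $x$ and $z$ minimize $F$ on $\Omega_{k-1}$ and $\Omega_{k+1}$. Every systematic sample of $\mu=(x+z)/2$ has $k$ events. Hence $\min_{\Omega_k}F\le\bar F(\mu)\le\{F(x)+F(z)\}/2$.

3. Let $\mu=(1-1/m)x+z/m$. For some $\theta$, the pattern $x'=\mu_\theta$ has $F(x')\le\bar F(\mu)$, and the inequality follows from convexity. With $h=H_z-H_x$,
\[
H_{x'}-H_x=\lfloor h/m+\theta\rfloor,\qquad H_z-H_{x'}=\lceil(1-1/m)h-\theta\rceil .
\]
The functions inside the brackets take finitely many values and have the integer oscillations $1$ and $m-1$. Rounding preserves these oscillations. \qed

\section{Proof of Theorem \ref{thm:alg}}

If $\mu$ has $m$ atoms, then $\theta\mapsto\mu_\theta$ is constant on each of at most $m+1$ intervals of the form $[a,b)$. So we can list all systematic samples. Also, if their average risk equals a lower bound valid for each of them, then $\mu_0$ attains this bound.

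\paragraph{A given candidate set.} The value of \eqref{eq:lp} is $n-\min_\mu\sum_i\bar A(\mu,S_i)$, with $\mu$ supported by $\mathcal T$. By \eqref{eq:round}, an optimal $\mu$ satisfies
\[
\bar F_N(\mu)\le N^{-1}\sum_i\bar A(\mu,S_i)\le F_N(x)
\]
for every pattern $x$ on $\mathcal T$. Hence $\mu_0$ is optimal among these patterns.

\paragraph{VP.} Take a center and its optimal matchings with the observations. Every event of the center has a partner, since otherwise deleting it would lower the risk. Move each event to one of its partners that is a median of them. The risk does not increase, so some center is supported by the observed times.

\paragraph{GVP.} A \emph{cluster} $B$ is a non-empty set of observed events with at most one from each observation. Let $t_B$ be its mean time, and put
\[
w(B)=\sum_{e\in B}\{2-q(t_B-t_e)^2\}-N=\max_t\sum_{e\in B}\{2-q(t-t_e)^2\}-N .
\]
Consider the linear program
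\begin{equation}\label{eq:cluster}
W=\max\Big\{\sum_Bw(B)z_B:\ z\ge0,\ \sum_{B\ni e}z_B\le1\ \ \forall e\Big\}.
\end{equation}
For any $x\in\Omega$, the partners of its events in optimal matchings form disjoint clusters. Events without partners only add cost. Therefore $NF_N(x)\ge n-W$.

Conversely, an optimal $z$ gives a feasible point of \eqref{eq:lp} with value $W$. Take $\mathcal T=\{t_B:z_B>0\}$, $\mu=\sum_Bz_B\delta_{t_B}$ and $\gamma_{te}=\sum_{B\ni e,\,t_B=t}z_B$. With this $\mathcal T$, Algorithm 1 returns a pattern with $NF_N\le n-W$, which is a global minimizer.

It remains to solve \eqref{eq:cluster}. Its dual has $n$ variables $u_e\ge0$ and the constraints $\sum_{e\in B}u_e\ge w(B)$, each of polynomial bit length. We use the following result (Gr\"otschel et al., 1988, Theorem 6.4.9 and Lemma 6.5.15). If a violated constraint of such a program can be found in polynomial time, then the program can be solved in polynomial time, together with optimal multipliers supported by polynomially many constraints. These multipliers are the required $z$.

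Given a rational $u\ge0$, put $g_e(t)=2-u_e-q(t-t_e)^2$. Some constraint is violated if and only if
\[
\max_{t\in[0,T]}\ \sum_{i=1}^N\max\Big\{0,\max_{e\in S_i}g_e(t)\Big\}>N .
\]
Any two distinct functions among $0$ and the $g_e$ meet at most twice, at roots of rational polynomials of degree at most two. These $O(n^2)$ points can be sorted exactly, and separated by rationals, in polynomial time. They divide $[0,T]$ into intervals, on each of which one fixed choice of events attains all the inner maxima. If any constraint is violated, then so is the constraint of one of these $O(n^2)$ clusters. We test each of them in rational arithmetic.

\paragraph{Discrepancy.} Let $t_1<\dots<t_m$ be the observed times and $t_0=-\infty$. Replace $H_x$ on each $[t_j,t_{j+1})$, and on $[t_m,\infty)$, by its value at the left end. This only shrinks the range of each $H_x-H_{S_i}$, so some center is supported by the observed times. Minimizing $\sum_i\osc(H_\mu-H_{S_i})$ over measures $\mu$ on these times is a linear program of polynomial size. (It is a tropical Fermat--Weber problem; see Lin and Yoshida, 2018.) By \eqref{eq:osc}, $\mu_0$ is a center. This proves part 1.

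\paragraph{Smoothing.} Let $\bar f=N^{-1}\sum_if_{S_i}$. A minimizer $x$, on $\mathcal T$ or on $[0,T]$, has risk at most that of the empty pattern. Thus $\|f_x\|\le2\|\bar f\|\le2n$, and $|x|\le4n^2$ by \eqref{eq:coercive}.

On $\mathcal T$, the risk is the expression \eqref{eq:selling} plus an affine function of $h$. Approximate its coefficients by rationals, keeping $w_{ij}\ge0$, so that the error is at most $\varepsilon/2$ on $0\le h_1\le\dots\le h_m\le4n^2$. On this polytope, the average over $\theta$ of the approximate risk of $\lfloor h+\theta\rfloor$ is $\sum w_{ij}\psi(h_j-h_i)$ plus the affine function. Minimizing it is a linear program of polynomial size. The best systematic sample of its solution proves part 2.

For the van Rossum kernel, moving all events of $x$ by at most $\delta$ changes $F_N$ by at most $2\delta(|x|+n)^2/\tau$. Part 3 follows from part 2 with a grid of mesh of order $\varepsilon\tau/n^4$. \qed

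\section{Proof of Proposition \ref{prop:hard}}

Exact Cover by 3-Sets is NP-complete (Garey and Johnson, 1979). Given triples in $\{0,\dots,3k-1\}$, encode the $j$th one as the sum $a_j$ of $(k+1)^i$ over its elements $i$. Put $b=\sum_{i<3k}(k+1)^i$. Adding $k$ of the $a_j$, with repetition allowed, produces no carries in base $k+1$. So such a sum can equal $b$ if and only if an exact cover exists.

Let $\eta=\alpha/(kb^2)$, where $\alpha$ is a small rational constant depending only on the kernel and $T$. Take $\mathcal T=\{\eta a_j\}$ and the single observation $y=k\delta_{\eta b/k}$. We have $\varphi(s)=\varphi(0)+s\varphi'(0)+O(s^2)$ in $\mathbb L^2$, with $\varphi(0)$ and $\varphi'(0)$ non-zero.

Let $x$ be supported by $\mathcal T$. If $|x|\ne k$, then $|x|+k\le3k\big||x|-k\big|$, and so
\[
\|f_x-f_y\|\ge\big||x|-k\big|\,\{\|\varphi(0)\|-O(k\eta b)\}\ge\|\varphi(0)\|/2 .
\]
If $|x|=k$ and the times of $x$ sum to $\eta a$, then $f_x-f_y=\eta(a-b)\varphi'(0)+O(\alpha\eta)$. The loss is therefore $O(\alpha^2\eta^2)$ if $x$ encodes an exact cover, and at least $\eta^2\|\varphi'(0)\|^2/4$ otherwise. An accuracy $\varepsilon$ of order $\eta^2$ decides the instance, and $\log(1/\varepsilon)$ is polynomial in $k$. \qed

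\section{Proofs of Theorem \ref{thm:depth} and Proposition \ref{prop:gc}}

Semi-continuity and P3 were shown in Appendix B. Suppose $x^{(j)}\to x$, and $S$ has no event at a time of $x$. For large $j$, the events of $x^{(j)}$ and of $x$ are in the same order relative to those of $S$, so $\Delta(x^{(j)},S)=\Delta(x,S)$. Since $\Delta(x,S)\le|x|+|S|$, dominated convergence gives P1. Monotone bijections preserve intervals, which gives P2. Property P4 follows from Proposition \ref{prop:structure}(1) and Theorem \ref{thm:alg}. Property P5 follows from the convexity of $\bar F$ and repeated use of Proposition \ref{prop:structure}(3).

For P6, put $Z=\max_{t<T}(H_S-H_x)(t)$. This is a non-negative integer, since negative $t$ are included. For integers $M\ge|S|$, the function $H_S-H_{x+M\delta_T}$ has maximum $Z$ and minimum $|S|-|x|-M$. Adding $\delta_0$ to $x$ changes the maximum to $\max(Z-1,0)$ and lowers the minimum by one. Hence
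\[
\Delta(x+\delta_0+M\delta_T,S)-\Delta(x+M\delta_T,S)=\mathbf 1\{Z=0\}.
\]
For every $M$ the left side is at most one in absolute value. Dominated convergence gives \eqref{eq:inv}.

Now fix $0\le t_1<\dots<t_r<T$ and integers $0\le n_1\le\dots\le n_r\le L$. For small $\eta>0$, choose $x$ so that $H_x$ equals $n_1$ on $[0,t_1+\eta)$, $n_j$ on $[t_{j-1}+\eta,t_j+\eta)$, and $L$ afterwards. Let $L\to\infty$ and then $\eta\downarrow0$. The left side of \eqref{eq:inv} tends to $P(H_S(t_j)\le n_j\ \forall j)$. As $H_S$ is non-decreasing, these probabilities determine its finite-dimensional distributions on $[0,T)$, and hence $P$. \qed

\medskip
For Proposition \ref{prop:gc}, fix $k$ and $l$. When $|x|\le k$ and $|S|\le l$, the value $\Delta(x,S)$ is determined by the two cardinalities and the signs of the differences $x_i-s_j$. So the functions $\Delta(x,S)\mathbf 1\{|S|\le l\}$, $|x|\le k$, form a bounded VC class and obey the uniform strong law. The remainder is at most $(k+|S|)\mathbf 1\{|S|>l\}$, whose mean tends to $0$ as $l\to\infty$. Thus $F_N\to F$ uniformly on $\{|x|\le k\}$, almost surely. For $|x|>k$, we have $F(x)\ge k-\E|S|$ and $F_N(x)\ge k-N^{-1}\sum_i|S_i|$. Both depths are therefore uniformly small there once $k$ is large. \qed

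\section{Proof of Theorem \ref{thm:risk}}

We first approximate the VP metric $d$ by an average of sums of seminorms, each of bounded dimension. We then bound the sampling error of each seminorm in proportion to its own expected size. These bounds can be added, however many seminorms there are.

Rescale time so that $q=1$. Then $d$ is a transportation distance on the line with metric $\min(|s-t|,2)$, enlarged by one point at distance $1$ from all others (M\"uller et al., 2020). Kantorovich--Rubinstein duality gives
\begin{equation}\label{eq:dual}
d(x,y)=\max\Big\{\int f\,d(x-y):\ f:\R\to[-1,1]\text{ is 1-Lipschitz}\Big\}.
\end{equation}

Fix an integer $L\ge20$. Let $U$ be uniform on $[0,L]$, and cut $\R$ into windows $W$ at the points of $U+L\Z$. Divide each window into consecutive cells $J_1,\dots,J_{L^2}$ of length $1/L$. In each cell $J$, draw $L^2$ independent uniform times $\tau_{J,l}$. For a signed measure $\sigma$ with $h=H_\sigma$, define
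\[
Q_J(v)=\int_J|h(t)-v|\,dt,\qquad\hat Q_J(v)=L^{-3}\sum_l|h(\tau_{J,l})-v|,
\]
\[
p_W(\sigma)=\min_{v\in\R^{L^2}}\Big\{\sum_j|v_{j+1}-v_j|+\sum_j\hat Q_{J_j}(v_j)\Big\}.
\]
Let $p^0_W(\sigma)$ be the same minimum with $Q$ in place of $\hat Q$. The quantity $p_W$ is a fixed seminorm on $\R^{L^4}$, applied to the sampled values of $h$. It vanishes when $W$ does not meet $[0,T]$. Put $\rho(\sigma)=\E\sum_Wp_W(\sigma)$, where the expectation is over $U$ and the sampled times. This is again a seminorm.

\begin{lemma}\label{lem:embed}
For all $x,y\in\Omega$, $\ (1-7/L)\,d(x,y)\le\rho(x-y)\le(1+1/L)\,d(x,y)$.
\end{lemma}

\begin{proof}
Write $\sigma=x-y$ and $d=d(x,y)$.

\emph{Upper bound.} Take an optimal matching. Let $g$ be the cumulative function of the unmatched events of $x$ minus that of the unmatched events of $y$, and let $\mathrm{TV}(g)$ be its total variation. Then $\mathrm{TV}(g)+\int|h-g|\le d$. Let $v_j$ be the value of $g$ at the left end of the cell. Summed over all windows, the jumps of $v$ are at most $\mathrm{TV}(g)$, and $\sum_j\int_{J_j}|g-v_j|\le\mathrm{TV}(g)/L$. Since $\hat Q_J(v)$ has mean $Q_J(v)$ given $U$, the upper bound follows.

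\emph{Cost of cutting.} Let $f$ attain the maximum in \eqref{eq:dual}, and put
\[
f_U(t)=\operatorname{sign}f(t)\cdot\min\{|f(t)|,\operatorname{dist}(t,U+L\Z)\}.
\]
This function is 1-Lipschitz, is bounded by $1$, and vanishes at the cuts. Let $v(t)$ be any step function on $W$ with value $v_j$ on $J_j$. Integration by parts gives
\[
\int_Wf_U\,d\sigma=-\int_Wf_U'(h-v)-\int_Wf_U'v\le\sum_jQ_{J_j}(v_j)+\sum_j|v_{j+1}-v_j| .
\]
Hence $\sum_Wp_W^0\ge\int f_U\,d\sigma$. The distance from $t$ to $U+L\Z$ is uniform on $[0,L/2]$, so $\E f_U=f-f|f|/L$. The function $f|f|/2$ is admissible in \eqref{eq:dual}. Therefore
\begin{equation}\label{eq:cut}
\E\sum_Wp^0_W\ge(1-2/L)\,d .
\end{equation}

\emph{Cost of sampling.} Condition on $U$. For a cell $J$, let $m_J$ minimize $Q_J$, and put $Y=h(\tau)-m_J$ with $\tau$ uniform on $J$. Let $\pi_\pm(s)=\Pr(\pm Y>s)$, and let $\hat\pi_\pm(s)$ be the corresponding frequencies among the $L^2$ sampled times. Use the identity
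\[
|Y-w|=|Y|+|w|-2\int_0^{|w|}\mathbf 1\{\operatorname{sign}(w)Y>s\}\,ds
\]
and the inequality $z\le1/L+Lz^2/4$ with $z=\hat\pi_\pm-\pi_\pm$. For every $v$ they give
\[
\hat Q_J(v)-\hat Q_J(m_J)\ge Q_J(v)-Q_J(m_J)-\frac{2|v-m_J|}{L^2}-R_J,
\]
where $R_J=\frac12\sum_\pm\int_0^\infty(\hat\pi_\pm-\pi_\pm)^2ds$. The variance of $\hat\pi_\pm$ is at most $\pi_\pm/L^2$, so
\[
\E R_J\le\frac{\E|Y|}{2L^2}=\frac{Q_J(m_J)}{2L}.
\]
Also $|v-m_J|/L\le Q_J(v)+Q_J(m_J)\le2Q_J(v)$. Consequently
\[
p_W\ge(1-4/L)\,p_W^0+\sum_{J\subset W}\{\hat Q_J(m_J)-Q_J(m_J)-R_J\}.
\]
Since $\sum_{J\subset W}Q_J(m_J)\le p_W^0$, we get $\E(p_W\mid U)\ge(1-5/L)p^0_W$. Combining this with \eqref{eq:cut} proves the lower bound.
\end{proof}

\begin{lemma}\label{lem:offset}
Let $p$ be a seminorm on $\R^m$, and put $I_p(a,b)=p(a)+p(b)-p(a-b)$. Let $b,b_1,\dots,b_N$ be i.i.d.\ with $\E p(b)<\infty$. For $0<\varepsilon\le1/2$,
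\[
\E\sup_a\Big\{\frac1N\sum_iI_p(a,b_i)-\E I_p(a,b)-10\varepsilon p(a)\Big\}\le\frac{Cm\log(3/\varepsilon)}{\varepsilon N}\,\E p(b).
\]
\end{lemma}

\begin{proof}
Let $Z(a)=N^{-1}\sum_iI_p(a,b_i)-\E I_p(a,b)$. By the triangle inequality, $0\le I_p(a,b)\le2\min\{p(a),p(b)\}$, and $Z$ is 4-Lipschitz with respect to $p$. In particular, $Z(a)=0$ when $p(a)=0$.

For each $R=2^j$, $j\in\Z$, take an $\varepsilon R$-net of $\{p\le R\}$ with at most $(3/\varepsilon)^m$ points. Let $Z_R$ be the maximum of $|Z|$ on this net. Symmetrization and the sub-Gaussian maximal inequality, applied conditionally on the $b_i$, give
\[
\E Z_R^2\le\frac{Cm\log(3/\varepsilon)}N\,\E\min\{R,p(b)\}^2 .
\]
If $R/2<p(a)\le R$, then
\[
Z(a)\le Z_R+4\varepsilon R\le\frac{Z_R^2}{4\varepsilon R}+5\varepsilon R\le\frac{Z_R^2}{4\varepsilon R}+10\varepsilon p(a).
\]
The supremum in the lemma is thus at most $\sum_RZ_R^2/(4\varepsilon R)$. Finally, $\sum_R\min(R,\beta)^2/R\le4\beta$ for every $\beta\ge0$.
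\end{proof}

We now prove the theorem. Let $x^*$ be a center and $F^*=F(x^*)$. The triangle inequality gives $d(\hat x_N,x^*)\le F_N(\hat x_N)+F_N(x^*)\le2F_N(x^*)$. Hence $\E F(\hat x_N)\le3F^*$. After enlarging $C$, we may therefore assume that $L=\lfloor(N/\log N)^{1/6}\rfloor\ge20$.

Put $G(x)=\E\rho(x-S)$ and $G_N(x)=N^{-1}\sum_i\rho(x-S_i)$. With $a=x-x^*$, $b=S-x^*$ and $b_i=S_i-x^*$,
\[
G(x)-G_N(x)=G(x^*)-G_N(x^*)+\frac1N\sum_iI_\rho(a,b_i)-\E I_\rho(a,b).
\]
Apply Lemma \ref{lem:offset} to each $p_W$, with $m=L^4$ and $\varepsilon=1/L$. Sum over $W$, and average over $U$ and the sampled times, which are independent of the data. This shows that, simultaneously for all $x$,
\[
G(x)-G_N(x)\le G(x^*)-G_N(x^*)+\frac{10}L\rho(x-x^*)+\Xi,
\]
where $\Xi$ does not depend on $x$ and
\[
\E\Xi\le\frac{CL^5\log(3L)}N\,G(x^*)\le\frac{C'}L\,G(x^*).
\]
We have $\rho(x-x^*)\le G(x)+G(x^*)$. By Lemma \ref{lem:embed},
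\[
G_N(\hat x_N)\le(1+1/L)F_N(\hat x_N)\le(1+1/L)F_N(x^*).
\]
Set $x=\hat x_N$, take expectations, and use Lemma \ref{lem:embed} once more:
\[
\Big(1-\frac{10}L\Big)\Big(1-\frac7L\Big)\E F(\hat x_N)\le\Big(1+\frac1L\Big)\Big(1+\frac{10+C'}L\Big)F^* .
\]
Thus $\E F(\hat x_N)\le(1+C''/L)F^*$. \qed

\section{Proof of Theorem \ref{thm:stat}}

Let $z$ be a center with $k$ events. For $u\in(0,T)$, let $z'$ and $z''$ be its parts in $[0,u)$ and $[u,T]$, and split $S$ into $S'$ and $S''$ in the same way.

Some optimal matching of $z$ with $S$ has no pair at distance $r$ or more, because removing such a pair does not raise the cost. In this matching, every pair that straddles $u$ uses an event of $S$ in $(u-r,u+r)$. Removing one pair costs at most $2$. Therefore
\[
\E A_c(z',S')+\E A_c(z'',S'')\le F(z)+4\lambda r .
\]

Let $X_u$ be obtained by shifting $z''$ by $-u$ and $z'$ by $T-u$. Match these two parts separately with the parts of $S$ in $[0,T-u]$ and $(T-u,T]$. By stationarity, $F(X_u)\le F(z)+4\lambda r$.

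Now let $u$ be uniform on $(0,T)$. Each event of $X_u$ is then uniform on $[0,T]$, so $\mu=\E X_u$ is $k/T$ times Lebesgue measure. Theorem \ref{thm:convex} gives $\bar F(\mu)\le F(z)+4\lambda r$. Hence the same bound holds for some $\mu_\theta$, and the events of $\mu_\theta$ are $(j-\theta)T/k$, $j=1,\dots,k$. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Altschuler, J. M. and Boix-Adser\`a, E. (2021). Wasserstein barycenters can be computed in polynomial time in fixed dimension. \emph{J. Mach. Learn. Res.} 22.

Borgwardt, S. and Patterson, S. (2021). On the computational complexity of finding a sparse Wasserstein barycenter. \emph{J. Comb. Optim.} 41.

Braverman, V., Cohen-Addad, V., Jiang, S. H.-C., Krauthgamer, R., Schwiegelshohn, C., Toftrup, M. B. and Wu, X. (2022). The power of uniform sampling for coresets. arXiv:2209.01901.

Bulteau, L., Froese, V. and Niedermeier, R. (2020). Tight hardness results for consensus problems on circular strings and time series. \emph{SIAM J. Discrete Math.} 34.

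Carmel, A. and Krauthgamer, R. (2026). Coresets for $k$-means: when does uniform sampling suffice? arXiv:2610.31491.

Diez, D. M., Schoenberg, F. P. and Woody, C. D. (2012). Algorithms for computing spike time distance and point process prototypes with application to feline neuronal responses to acoustic stimuli. \emph{J. Neurosci. Methods} 203.

Dubbs, A. J., Seiler, B. A. and Magnasco, M. O. (2010). A fast $L_p$ spike alignment metric. \emph{Neural Comput.} 22.

Garey, M. R. and Johnson, D. S. (1979). \emph{Computers and Intractability}. Freeman.

Gr\"otschel, M., Lov\'asz, L. and Schrijver, A. (1988). \emph{Geometric Algorithms and Combinatorial Optimization}. Springer.

Hajek, B. (1985). Extremal splittings of point processes. \emph{Math. Oper. Res.} 10.

Hu, Y., Hudelson, M., Krishnamoorthy, B., Tumurbaatar, A. and Vixie, K. R. (2019). Median shapes. \emph{J. Comput. Geom.} 10. arXiv:1802.04968.

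Julienne, H. and Houghton, C. (2013). A simple algorithm for averaging spike trains. \emph{J. Math. Neurosci.} 3.

Lin, B. and Yoshida, R. (2018). Tropical Fermat--Weber points. \emph{SIAM J. Discrete Math.} 32.

Liu, S. and Wu, W. (2017). Generalized Mahalanobis depth in point process and its application in neural coding. \emph{Ann. Appl. Stat.} 11.

Long, J. P. and Huang, J. Z. (2015). A study of functional depths. arXiv:1506.01332.

Madow, W. G. (1949). On the theory of systematic sampling, II. \emph{Ann. Math. Statist.} 20.

McKilliam, R. G., Grant, A. and Clarkson, I. V. L. (2014). Finding a closest point in a lattice of Voronoi's first kind. \emph{SIAM J. Discrete Math.} 28.

Moser, B. A. and Natschl\"ager, T. (2014). On stability of distance measures for event sequences induced by level-crossing sampling. \emph{IEEE Trans. Signal Process.} 62.

M\"uller, R., Schuhmacher, D. and Mateu, J. (2020). Metrics and barycenters for point pattern data. \emph{Stat. Comput.} 30. arXiv:1909.07266.

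Murota, K. (2003). \emph{Discrete Convex Analysis}. SIAM.

Qi, K., Chen, Y. and Wu, W. (2021). Dirichlet depths for point process. \emph{Electron. J. Stat.} 15.

Schoenberg, F. P. and Tranbarger, K. E. (2008). Description of earthquake aftershock sequences using prototype point patterns. \emph{Environmetrics} 19.

van Rossum, M. C. W. (2001). A novel spike distance. \emph{Neural Comput.} 13.

Victor, J. D. and Purpura, K. P. (1997). Metric-space analysis of spike trains: theory, algorithms and application. \emph{Network} 8.

Wesolowski, S., Contreras, R. J. and Wu, W. (2015). A new framework for Euclidean summary statistics in the neural spike train space. \emph{Ann. Appl. Stat.} 9.

Wynne, G. and Nagy, S. (2021). Statistical depth meets machine learning: kernel mean embeddings and depth in functional data analysis. arXiv:2105.12778.

Xu, Z., Wang, C. and Wu, W. (2021). A unified framework on defining depth for point process using function smoothing. arXiv:2105.08893.

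Zuo, Y. and Serfling, R. (2000). General notions of statistical depth function. \emph{Ann. Statist.} 28.
\par}

\end{document}
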